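\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{\mathcal H^2}
\newcommand{\Dd}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wT}{\widetilde T}
\newcommand{\wH}{\widetilde H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Bicrossed products with an arbitrary factor]
{Counting and classifying bicrossed products of Hopf algebras with an arbitrary factor}
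\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two Hopf algebras $A$ and $H$, Agore, Bontea and Militaru parametrized the bicrossed products $A\bowtie H$, up to isomorphisms that stabilize $A$, by a pointed set $\Hh(A,H)$. We prove that, over an algebraically closed field of characteristic zero, this set is finite whenever $A$ is semisimple and $H$ is finite dimensional. For a Taft algebra $T$, or a generalized Taft algebra or one of its liftings, we compute $\Hh(T,H)$ for \emph{every} Hopf algebra $H$ over any field: each matched pair comes from a character and a skew derivation of $H$. We also classify the products $T\bowtie H$ up to arbitrary Hopf algebra isomorphisms. As an application, over an algebraically closed field of characteristic zero, the Taft algebra of dimension $m^2$ has finitely many bicrossed products, up to isomorphism, with each finite dimensional Hopf algebra if and only if $m\geq4$.
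\end{abstract}

\maketitle

\section*{Introduction}

Our purpose is to obtain finiteness and classification theorems for bicrossed products in which one of the two factors is left arbitrary. A Hopf algebra $E$ \emph{factorizes} through Hopf subalgebras $A$ and $H$ if the multiplication $A\ot H\to E$ is bijective. By a theorem of Majid \cite[Theorem 7.2.3]{Ma}, these are exactly the bicrossed products $A\bowtie H$ of matched pairs. The main theorem of Agore, Bontea and Militaru \cite[Theorem 3.8]{ABM} identifies their classes, under isomorphisms that are the identity on $A$, with a quotient $\Hh(A,H)$ of the set of all matched pairs. That theorem does not say how large $\Hh(A,H)$ is, does not produce the matched pairs, and does not cover isomorphisms that move $A$. The first point is behind the following question of \cite[Section 5]{ABM}.

\textbf{The bicrossed version of Kaplansky's tenth conjecture.} \emph{Do two finite dimensional Hopf algebras always have only finitely many bicrossed products, up to isomorphism?}

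Let us review what is known. The matched pairs have been computed for particular pairs of Hopf algebras, beginning with Sweedler's algebra $H_4$ and $k[C_n]$ in \cite{ABM}. There followed two copies of $H_4$ \cite{Bo}, two Taft algebras \cite{Ag1}, a Taft algebra and the group algebra of a cyclic group \cite{Ag2} or of a group generated by torsion elements \cite{AN}, and $H_4$ and the Kac--Paljutkin algebra \cite{LNW}. Generalized Taft algebras were paired with group algebras in \cite{WCL} and, recently, with Radford's $p^2$-dimensional algebra in \cite{X1}.

The question above has a positive answer in characteristic zero when \emph{both} factors are semisimple, by \c Stefan's theorem \cite{St}. In characteristic $p$, Xiong \cite{X2} found infinitely many types of products of Radford's algebra with $k[C_p]$, so there the answer is negative. In characteristic zero a negative answer can be extracted from liftings of quantum planes, like those which disproved Kaplansky's original conjecture \cite{AS1,BDG,Ge}; see Example \ref{ex:line}. The remaining problem is to decide for which factors finiteness holds.

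We now describe the contents. Section \ref{se:prel} fixes the notation and introduces the Hopf algebras $T=T(N,q,\mu)$, where $q$ is a root of unity of order $m\ge2$. They include $H_4$ and the Taft and generalized Taft algebras.

In Section \ref{se:fin} the field is algebraically closed of characteristic zero. Theorem \ref{th:fin} states that \emph{$\Hh(A,H)$ is finite for every semisimple $A$ and every finite dimensional $H$}. Thus one semisimple factor already gives a positive answer to the question. Averaging cocycles to get rigidity is the method of \cite{St}. The new point is that the integral of $A$ alone suffices, although $A\bowtie H$ need be neither semisimple nor cosemisimple.

Sections \ref{se:mp} and \ref{se:clas} solve the factorization problem for $T$ and an \emph{arbitrary} Hopf algebra $H$, of any dimension and over any field. By Theorem \ref{th:mp}, the matched pairs correspond to pairs $(\chi,\xi)$, a character and a skew derivation of $H$, subject to three explicit conditions. The lists of matched pairs in \cite{ABM,Ag1,Ag2,AN,Bo,LNW,WCL,X1} that were recalled above are all special cases. (The algebras studied in \cite{X2} form a different family.) Theorem \ref{th:stab} computes $\Hh(T,H)$, and Theorem \ref{th:iso} removes the requirement that isomorphisms stabilize $T$.

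Section \ref{se:ex} contains the applications. Over an algebraically closed field of characteristic zero, Theorem \ref{th:kap} shows that \emph{$T(N,q,\mu)$ has finitely many types of bicrossed products with each finite dimensional $H$ if and only if $\mu=0$ and $m\geq4$}. In particular, finiteness fails for $H_4$.

\section{Preliminaries}\label{se:prel}

We work over a field $k$ and write $\Delta(h)=h_{(1)}\ot h_{(2)}$. For a Hopf algebra $H$, we denote by $G(H)$ its group of group-like elements and by $\Aut(H)$ its group of Hopf automorphisms. We put $H^+=\ker\eps$ and
$$P_{a,b}(H)=\{y\in H\mid \Delta(y)=y\ot a+b\ot y\}.$$
Products in $H^*$ are convolution products. An element $\alpha\in H^*$ is central if and only if $\alpha(h_{(1)})h_{(2)}=\alpha(h_{(2)})h_{(1)}$ for all $h$. A \emph{character} is an algebra map $H\to k$, and a map is \emph{unitary} if it preserves $1$. Statements of \cite{ABM} are numbered as in the arXiv version.

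\subsection*{Bicrossed products}
A \emph{matched pair} $(A,H,\tl,\tr)$ consists of a left action $\tr:H\ot A\to A$ and a right action $\tl:H\ot A\to H$, both coalgebra maps, such that $h\tr1=\eps(h)1$, $1\tl a=\eps(a)1$ and
\begin{align}
h\tr(ab)&=(h_{(1)}\tr a_{(1)})\bigl((h_{(2)}\tl a_{(2)})\tr b\bigr),\label{mp2}\\
(hl)\tl a&=\bigl(h\tl(l_{(1)}\tr a_{(1)})\bigr)(l_{(2)}\tl a_{(2)}),\label{mp3}\\
h_{(1)}\tl a_{(1)}\ot h_{(2)}\tr a_{(2)}&=h_{(2)}\tl a_{(2)}\ot h_{(1)}\tr a_{(1)}.\label{mp4}
\end{align}
The bicrossed product $E=A\bowtie H$ is the tensor coalgebra $A\ot H$. It contains $A$ and $H$ as Hopf subalgebras, we write $ah$ for $a\ot h$, and $ha=(h_{(1)}\tr a_{(1)})(h_{(2)}\tl a_{(2)})$. The coalgebra maps $\pi_A={\rm Id}\ot\eps$ and $\pi_H=\eps\ot{\rm Id}$ satisfy
\begin{equation}\label{proj}
e=\pi_A(e_{(1)})\pi_H(e_{(2)})=\pi_A(e_{(2)})\pi_H(e_{(1)})\qquad(e\in E).
\end{equation}
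If $E$ is finite dimensional, its antipode is bijective, and so $E$ also factorizes through $H$ and $A$ in this order.

A map \emph{stabilizes} $A$ if it is the identity on $A$. By \cite[Theorem 3.8]{ABM}, we may regard $\Hh(A,H)$ as the set of matched pairs modulo Hopf isomorphisms of their products that stabilize $A$. These isomorphisms are described as follows.

\begin{theorem}[{\cite[Theorem 3.5]{ABM}}]\label{th:abm}
The Hopf isomorphisms $A\bowtie H\to A\bowtie'H'$ that stabilize $A$ are the maps $ah\mapsto a\,r(h_{(1)})v(h_{(2)})$, where $r:H\to A$ and $v:H\to H'$ are unitary coalgebra maps, $v$ is bijective, and
\begin{align}
r(h_{(1)})\ot h_{(2)}&=r(h_{(2)})\ot h_{(1)},\label{i1}\\
r(lh)&=r(l_{(1)})\bigl(v(l_{(2)})\tr'r(h)\bigr),\label{i2}\\
v(lh)&=\bigl(v(l)\tl'r(h_{(1)})\bigr)v(h_{(2)}),\label{i3}\\
h\tr a&=r(h_{(1)})\bigl(v(h_{(2)})\tr'a_{(1)}\bigr)Sr(h_{(3)}\tl a_{(2)}),\label{i4}\\
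v(h\tl a)&=v(h)\tl'a.\label{i5}
\end{align}
\end{theorem}

A coalgebra map $r$ satisfying \eqref{i1} is called \emph{cocentral}.

We also need generalized quantum doubles \cite{DT}, \cite[Example 7.2.6]{Ma}. Let $U$ be a Hopf algebra and $\lambda:U\to(H^\circ)^{\rm cop}$ a bialgebra map, where $H^\circ\subseteq H^*$ is the finite dual. Then $\lambda$ is a skew pairing, and
\begin{equation}\label{double}
h\tr a=\lambda\bigl(a_{(1)}S(a_{(3)})\bigr)(h)\,a_{(2)},\qquad
h\tl a=\lambda(a_{(1)})(h_{(1)})\,h_{(2)}\,\lambda(Sa_{(2)})(h_{(3)})
\end{equation}
define a matched pair $(U,H,\tl,\tr)$.

\subsection*{Hopf algebras of Taft type}
Fix $q\in k^*$ of finite order $m\geq2$, a positive multiple $N$ of $m$, and $\mu\in k$, with $\mu=0$ if $N=m$. Let $T=T(N,q,\mu)$ be the Hopf algebra generated by a group-like element $g$ and an element $x\in P_{1,g}$, with relations
$$g^N=1,\qquad gx=qxg,\qquad x^m=\mu(1-g^m)$$
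(see \cite{AS1,KR}). The Taft algebra is $T(m,q,0)$, and $H_4=T(2,-1,0)$. The elements $x^jg^i$ with $0\le j<m$ and $0\le i<N$ form a basis. The coalgebra $T$ does not depend on $\mu$ and is pointed, with coradical $T_0=k[\langle g\rangle]$. The $q$-binomial formula gives the well known equalities
\begin{equation}\label{prim}
P_{1,g}(T)=kx\oplus k(1-g),\qquad P_{1,g^i}(T)=k(1-g^i)\quad\text{if }g^i\neq g.
\end{equation}
Hence a Hopf automorphism of $T$ fixes $g$. It also preserves $kx$, the $q$-eigenspace of conjugation by $g$ on $P_{1,g}(T)$. We may therefore identify
$$\Aut(T)=\{t\in k^*\mid\mu t^m=\mu\},$$
where $t$ acts by $x\mapsto tx$.

\begin{lemma}\label{le:cocentral}
Let $r:H\to T$ be a cocentral coalgebra map. Then $H$ is a direct sum of subcoalgebras $H^{[i]}$, $i\in\ZZ_N$, such that $r(h)=\eps(h)g^i$ for $h\in H^{[i]}$.
\end{lemma}

\begin{proof}
The subcoalgebra $r(H)$ is pointed and cocommutative, so it is the direct sum of its irreducible components \cite[Section 5.6]{Mo}. A component of dimension greater than one, with group-like element $a$, would contain a nonzero element of $P_{a,a}(T)=aP_{1,1}(T)=0$. Thus $r(H)\subseteq T_0$, and we can write $r(h)=\sum_i\alpha_i(h)g^i$. Since $r$ is a coalgebra map, the $\alpha_i\in H^*$ are orthogonal idempotents with sum $\eps$. They are central by \eqref{i1}. Take $H^{[i]}=\{\alpha_i(h_{(1)})h_{(2)}\mid h\in H\}$.
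\end{proof}

\section{The finiteness of $\Hh(A,H)$}\label{se:fin}

In this section $k$ is algebraically closed of characteristic zero, $A$ is a semisimple Hopf algebra, and $H$ is a finite dimensional Hopf algebra. By the theorems of Larson and Radford \cite{LR1,LR2}, $S^2={\rm Id}$ on $A$.

For $\alpha\in A^*$ put $R_\alpha(a)=\alpha(a_{(1)})a_{(2)}$. Define $\Lambda\in A$ by
$$\alpha(\Lambda)=\Tr(R_\alpha)/\dim A\qquad(\alpha\in A^*).$$
Then $\eps(\Lambda)=1$. Since $R_{\alpha\beta}=R_\beta R_\alpha$, we also have $\Lambda_{(1)}\ot\Lambda_{(2)}=\Lambda_{(2)}\ot\Lambda_{(1)}$. This element is the normalized integral of $A$. We first show that it is invariant under $H$ in every matched pair.

\begin{lemma}\label{le:sep}
Let $E=A\bowtie H$. For every $e\in E$ we have $e\Lambda-\eps(e)\Lambda\in EH^+$ and
\begin{equation}\label{sep}
e\Lambda_{(1)}\ot_HS(\Lambda_{(2)})=\Lambda_{(1)}\ot_HS(\Lambda_{(2)})e\qquad\text{in }E\ot_HE.
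\end{equation}
\end{lemma}

\begin{proof}
The quotient $E/EH^+$ is a left $E$-module coalgebra, and as a coalgebra it is $A$. Let $\rho(e)$ be the resulting action of $e$ on $A$. The algebra automorphism $S^2$ of $E$ preserves $EH^+$ and induces the identity on the quotient. Hence $\rho(S^2e)=\rho(e)$, that is, $\rho S^{-1}=\rho S$.

The module coalgebra axiom gives $R_\alpha\,\rho(e)=\rho(e_{(2)})R_{\alpha\circ\rho(e_{(1)})}$. Therefore
$$R_{\alpha\circ\rho(e)}=\rho(S^{-1}e_{(2)})\,R_\alpha\,\rho(e_{(1)})=\rho(Se_{(2)})\,R_\alpha\,\rho(e_{(1)}).$$
Taking traces, we get
$$\Tr R_{\alpha\circ\rho(e)}=\Tr\bigl(R_\alpha\,\rho(e_{(1)}Se_{(2)})\bigr)=\eps(e)\Tr R_\alpha.$$
So $\rho(e)\Lambda=\eps(e)\Lambda$, which is the first assertion.

The map $\kappa:E\to E\ot_HE$, $\kappa(e)=e_{(1)}\ot_HS(e_{(2)})$, vanishes on $EH^+$. It follows that $e\,\kappa(\Lambda)=\kappa(e_{(1)}\Lambda)\,e_{(2)}=\kappa(\Lambda)\,e$.
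\end{proof}

The next result says that every first order deformation of the matched pair gives a trivial deformation of $E$.

\begin{proposition}\label{pr:tangent}
Let $E=A\bowtie H$, and let $f:E\times E\to E$ be a bilinear map such that
\begin{align}
f(e,e')e''&=ef(e',e'')-f(ee',e'')+f(e,e'e''),\label{t1}\\
\Delta f(e,e')&=f(e_{(1)},e'_{(1)})\ot e_{(2)}e'_{(2)}+e_{(1)}e'_{(1)}\ot f(e_{(2)},e'_{(2)}),\label{t2}\\
f(a,e)&=0=f(e,h)\label{t3}
\end{align}
for all $e,e',e''\in E$, $a\in A$ and $h\in H$. Then the map $\phi(e)=f(e,\Lambda_{(1)})S(\Lambda_{(2)})$ vanishes on $A$ and satisfies
$$f(e,e')=e\phi(e')-\phi(ee')+\phi(e)e',\qquad\Delta\phi=(\phi\ot{\rm Id}+{\rm Id}\ot\phi)\Delta.$$
\end{proposition}

\begin{proof}
By \eqref{t3}, $\phi(A)=0$. Taking $e''=h\in H$ in \eqref{t1} gives $f(e,e'h)=f(e,e')h$. So, for fixed $e$, the map $y\ot y'\mapsto f(e,y)y'$ is well defined on $E\ot_HE$. Applying it to \eqref{sep}, written for $e'$, we obtain $\phi(e)e'=f(e,e'\Lambda_{(1)})S(\Lambda_{(2)})$. Now \eqref{t1} gives
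\begin{align*}
e\phi(e')-\phi(ee')+\phi(e)e'
&=\bigl(ef(e',\Lambda_{(1)})-f(ee',\Lambda_{(1)})+f(e,e'\Lambda_{(1)})\bigr)S(\Lambda_{(2)})\\
&=f(e,e')\Lambda_{(1)}S(\Lambda_{(2)})=f(e,e').
\end{align*}
By \eqref{t2},
\begin{align*}
\Delta\phi(e)={}&f(e_{(1)},\Lambda_{(1)})S(\Lambda_{(4)})\ot e_{(2)}\Lambda_{(2)}S(\Lambda_{(3)})\\
&+e_{(1)}\Lambda_{(1)}S(\Lambda_{(4)})\ot f(e_{(2)},\Lambda_{(2)})S(\Lambda_{(3)}).
\end{align*}
The first summand is $\phi(e_{(1)})\ot e_{(2)}$. Since $\Lambda$ is cocommutative, its iterated coproduct is invariant under cyclic permutations. The second summand therefore equals
$$e_{(1)}\Lambda_{(4)}S(\Lambda_{(3)})\ot f(e_{(2)},\Lambda_{(1)})S(\Lambda_{(2)}).$$
As $S=S^{-1}$ on $A$, this is $e_{(1)}\ot\phi(e_{(2)})$.
\end{proof}

To pass from tangent vectors to orbits we use a standard argument, in the spirit of Richardson \cite{Ri}. Note that $X$ is not assumed to be $\Gamma$-stable.

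\begin{lemma}\label{le:orbits}
Let a connected linear algebraic group $\Gamma$ act rationally on a finite dimensional vector space $W$. Let $X\subseteq W$ be a closed subvariety whose tangent space at each point $w\in X$ is contained in $\Lie(\Gamma)w$. Then $X$ meets only finitely many $\Gamma$-orbits.
\end{lemma}

\begin{proof}
By induction on dimension, it is enough to show that every irreducible closed $Z\subseteq X$ has a nonempty open subset contained in one orbit. Let $Y$ be the closure of $\Gamma Z$; it is irreducible. In characteristic zero, the differential of the dominant map $\Gamma\times Z\to Y$ has rank $\dim Y$ at some smooth point. By equivariance we may take this point to be $(1,z)$. The image of the differential there is $\Lie(\Gamma)z+T_zZ=\Lie(\Gamma)z$, so $\dim\Gamma z\ge\dim Y$. Thus $\Gamma z$ is open in $Y$, and $\Gamma z\cap Z$ is the required subset.
\end{proof}

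\begin{theorem}\label{th:fin}
Let $k$ be algebraically closed of characteristic zero, $A$ a semisimple Hopf algebra and $H$ any finite dimensional Hopf algebra. Then $\Hh(A,H)$ is finite.
\end{theorem}

\begin{proof}
Let $(E,\Delta)$ be the tensor coalgebra $A\ot H$, and put
$$W=\Hom(E\ot E,E)\oplus\Hom(E,E\ot E).$$
Let $X\subseteq W$ be the closed set of pairs $(\nu,\Delta)$ in which $\nu$ is associative, is a coalgebra map, and satisfies
$$\nu(a\ot1,\,b\ot h)=ab\ot h,\qquad\nu(a\ot h,\,1\ot l)=a\ot hl.$$
Each such $\nu$ makes $E$ a Hopf algebra, with antipode $ah\mapsto S(h)S(a)$, which factorizes through $A$ and $H$. So $X$ is the set of all bicrossed products $A\bowtie H$.

The connected group $\Gamma=\{\gamma\in GL(E)\mid\gamma|_A={\rm Id}\}$ acts on $W$ by transport of structure. Its Lie algebra consists of the linear maps that vanish on $A$. Two points of $X$ lie in the same orbit exactly when they define the same element of $\Hh(A,H)$.

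A tangent vector to $X$ at $(\nu,\Delta)$ has the form $(f,0)$, where $f$ satisfies the linearizations of the equations of $X$. These include \eqref{t1}--\eqref{t3}. The map $\phi$ of Proposition \ref{pr:tangent} lies in $\Lie(\Gamma)$, and
$$\phi\cdot(\nu,\Delta)=\bigl(\phi\nu-\nu(\phi\ot{\rm Id}+{\rm Id}\ot\phi),\ (\phi\ot{\rm Id}+{\rm Id}\ot\phi)\Delta-\Delta\phi\bigr)=(-f,0).$$
Lemma \ref{le:orbits} finishes the proof.
\end{proof}

The order of the factors is immaterial in finite dimension, so we obtain:

\begin{corollary}\label{co:fin}
Over an algebraically closed field of characteristic zero, two finite dimensional Hopf algebras, at least one of which is semisimple, have only finitely many bicrossed products up to isomorphism.
\end{corollary}

\section{The matched pairs with a Hopf algebra of Taft type}\label{se:mp}

In this section and the next, $k$ is any field containing $q$, $T=T(N,q,\mu)$, and $H$ is an arbitrary Hopf algebra.

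\begin{definition}\label{de:datum}
A \emph{datum} on $H$ is a pair $(\chi,\xi)$, where $\chi$ is a character of $H$ and $\xi\in H^*$ satisfies
\begin{equation}\label{der}
\xi(hl)=\xi(h)\chi(l)+\eps(h)\xi(l),
\end{equation}
such that the following hold in $H^*$:
\begin{enumerate}
\item[(D1)] $\chi\xi=q\,\xi\chi$;
\item[(D2)] $\chi^N$ is central;
\item[(D3)] $\zeta:=\xi^m-\mu(\eps-\chi^m)$ is zero if $N>m$, and is central if $N=m$.
\end{enumerate}
We write $\Dd(H)$ for the set of data.
\end{definition}

For group-like $h$, the next lemma is the first step in \cite{AN,X1}. Cocentrality gives it for all $h$, with no information about $H$. Gradings control the actions in a similar way for fusion rings \cite{MPP}.

\begin{lemma}\label{le:key}
In every matched pair $(T,H,\tl,\tr)$ we have $h\tr g^i=\eps(h)g^i$ for all $h\in H$ and all $i$.
\end{lemma}

\begin{proof}
Let $a\in G(T)$. The map $h\mapsto h\tl a$ is bijective. Applying its inverse to the first tensor factor of \eqref{mp4}, we see that the coalgebra map $h\mapsto h\tr a$ is cocentral. By Lemma \ref{le:cocentral} it takes values in $T_0$. Hence $H\tr T_0\subseteq T_0$.

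Now let $H=\bigoplus H^{[i]}$ be the decomposition attached to $a=g$. For $h\in H^{[i]}$,
$$\Delta(h\tr x)=(h\tr x)\ot1+g^i\ot(h\tr x).$$
If $i\neq1$, then \eqref{prim} gives $H^{[i]}\tr x\subseteq T_0$. For $h\in H^{[i]}$ we then have
$$\eps(h)x=S(h_{(1)})\tr(h_{(2)}\tr x)\in T_0.$$
So $\eps$ vanishes on the subcoalgebra $H^{[i]}$, which is therefore zero. Thus $h\tr g=\eps(h)g$ for all $h$. The formula for $g^i$ follows from \eqref{mp2}.
\end{proof}

\begin{theorem}\label{th:mp}
The matched pairs $(T,H,\tl,\tr)$ are in bijection with $\Dd(H)$. The matched pair of $(\chi,\xi)$ is determined by
\begin{align}
h\tr g&=\eps(h)g,&h\tr x&=\chi(h)x+\xi(h)(1-g),\label{left}\\
h\tl g&=\chi(h_{(1)})h_{(2)}\chi^{-1}(h_{(3)}),&h\tl x&=\xi(h_{(1)})h_{(2)}-\xi(h_{(2)})\,h_{(1)}\tl g.\label{right}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: the actions on the generators.} Consider a matched pair. By Lemma \ref{le:key}, $h\tr x\in P_{1,g}(T)$, so \eqref{left} holds for unique $\chi,\xi\in H^*$. Since $H\tr(1-g)\subseteq k(1-g)$, with $H$ acting through $\eps$, the module axioms say that $\chi$ is a character and that \eqref{der} holds. For $a=x$, equation \eqref{mp4} reads
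$$(h\tl x)\ot(1-g)=h_{(2)}\ot(h_{(1)}\tr x)-(h_{(1)}\tl g)\ot(h_{(2)}\tr x).$$
Comparing the coefficients of $x$ and of $1-g$ gives the two formulas \eqref{right}. By \eqref{mp2},
\begin{align*}
h\tr(gx)&=g\bigl((h\tl g)\tr x\bigr)=\chi(h)gx+(\chi\xi\chi^{-1})(h)\,g(1-g),\\
h\tr(xg)&=(h\tr x)g=\chi(h)xg+\xi(h)\,g(1-g).
\end{align*}
As $gx=qxg$, condition (D1) follows. The right module axiom and \eqref{mp2} show that \eqref{left} and \eqref{right} determine both actions.

\emph{Step 2: a generalized quantum double.} Let $U$ be the Hopf algebra generated by $g^{\pm1}$ and $x\in P_{1,g}$, with the single relation $gx=qxg$. Then $T=U/I$, where $I$ is the ideal generated by
$$w_1=1-g^N\in P_{1,g^N}(U),\qquad w_2=x^m-\mu(1-g^m)\in P_{1,g^m}(U).$$
Let $\chi$ be any character, and let $\xi$ satisfy \eqref{der} and (D1). Then $g\mapsto\chi$, $x\mapsto\xi$ defines a bialgebra map $\lambda:U\to(H^\circ)^{\rm cop}$, and \eqref{double} gives a matched pair $(U,H)$. For $\gamma\in G(U)$ and $w\in P_{1,\gamma}(U)$ we have $S(w)=-\gamma^{-1}w$. So \eqref{double} becomes
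\begin{align*}
h\tr\gamma&=\eps(h)\gamma,&h\tr w&=\lambda(\gamma)(h)\,w+\lambda(w)(h)(1-\gamma),\\
h\tl\gamma&=\lambda(\gamma)(h_{(1)})\,h_{(2)}\,\lambda(\gamma^{-1})(h_{(3)}),&
h\tl w&=\lambda(w)(h_{(1)})h_{(2)}-\lambda(w)(h_{(2)})\,h_{(1)}\tl\gamma.
\end{align*}
In particular, \eqref{left} and \eqref{right} hold for $(U,H)$. We claim that (D2) and (D3) together are equivalent to
\begin{equation}\label{descend}
H\tr w_j\subseteq I\quad\text{and}\quad H\tl w_j=0\qquad(j=1,2).
\end{equation}
Indeed, $h\tr w_1=\eps(h)w_1$ always lies in $I$, and $H\tl w_1=0$ is (D2). Next, $\lambda(w_2)=\zeta$, so $H\tr w_2\subseteq I$ if and only if $\zeta=0$ or $N=m$. If $\zeta=0$, then $H\tl w_2=0$. If $N=m$ and (D2) holds, then $h\tl w_2=\zeta(h_{(1)})h_{(2)}-\zeta(h_{(2)})h_{(1)}$, which vanishes for all $h$ exactly when $\zeta$ is central. This proves the claim.

\emph{Step 3: necessity.} Start with a matched pair $(T,H)$. Take $(\chi,\xi)$ from Step 1 and the pair $(U,H)$ from Step 2, and let $\pi:U\to T$ be the projection. The identities
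$$h\tl a=h\tl\pi(a),\qquad\pi(h\tr a)=h\tr\pi(a)$$
hold on the subcoalgebra spanned by $1,g,x$. They extend to all words in $g$ and $x$ by induction on the length, using the right module axiom and \eqref{mp2}. Taking $a=w_j$ gives \eqref{descend}, so $(\chi,\xi)\in\Dd(H)$.

\emph{Step 4: sufficiency.} Let $(\chi,\xi)\in\Dd(H)$, and write $w_j\in P_{1,\gamma_j}(U)$. In $U\bowtie H$, condition \eqref{descend} gives
$$hw_j=(h_{(1)}\tr w_j)h_{(2)}+\gamma_j(h\tl w_j)\in IH.$$
Since $HU\subseteq UH$, we get $HUw_jU\subseteq UHw_jU\subseteq IHU\subseteq IH$. Hence $IH=I\ot H$ is the two-sided ideal generated by $I$, and so it is a Hopf ideal. The quotient $(U\bowtie H)/IH=T\ot H$ factorizes through $T$ and $H$, and its matched pair satisfies \eqref{left} and \eqref{right}.
\end{proof}

We write $E(H,\chi,\xi)$ for the bicrossed product of a datum.

\begin{corollary}\label{co:rel}
A Hopf algebra factorizes through $T$ and $H$ if and only if it is isomorphic to some $E(H,\chi,\xi)$. This algebra is generated by $T$ and $H$, subject to
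$$hg=\chi(h_{(1)})\,g\,h_{(2)}\,\chi^{-1}(h_{(3)}),\qquad hx=\chi(h_{(1)})\,xh_{(2)}+\xi(h_{(1)})h_{(2)}-\xi(h_{(2)})h_{(1)}g.$$
Every subcoalgebra of $H$ is stable under $\tl$. If $c\in G(H)$, $y\in P_{1,c}(H)$, $\chi(y)=0$ and $\sigma=\chi(c)$, then $\xi(c)=0$ and
\begin{equation}\label{link}
cg=gc,\quad cx=\sigma xc,\quad yg=\sigma gy,\quad yx-\sigma xy=\xi(y)(1-cg).
\end{equation}
\end{corollary}

\begin{proof}
Substituting \eqref{left} and \eqref{right} in $ha=(h_{(1)}\tr a_{(1)})(h_{(2)}\tl a_{(2)})$ gives the two relations. They suffice, since they move every $h$ to the right of $g$ and $x$. The stability of subcoalgebras is clear from \eqref{right}. Evaluating (D1) at $c$ gives $\xi(c)=0$, and \eqref{link} is the case $h\in\{c,y\}$ of the two relations.
\end{proof}

\section{The classification of the products $T\bowtie H$}\label{se:clas}

We first treat the isomorphisms that map $T$ onto $T$. By a \emph{grading} of $H$ we mean a decomposition $H=\bigoplus_{i\in\ZZ_N}H^{[i]}$ into subcoalgebras, with $1\in H^{[0]}$ and $H^{[i]}H^{[j]}\subseteq H^{[i+j]}$.

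\begin{definition}\label{de:equiv}
Let $t\in\Aut(T)\subseteq k^*$. We write $(H,\chi,\xi)\approx_t(H',\chi',\xi')$ if there are a grading of $H$ and a unitary coalgebra isomorphism $v:H\to H'$ such that, for all $h\in H^{[i]}$ and $l\in H$,
\begin{gather}
v(l)v(h)=v\bigl((l\tl g^{-i})h\bigr),\label{e1}\\
\chi(h)=q^i\chi'(v(h)),\qquad\xi(h)=t\,\xi'(v(h)).\label{e2}
\end{gather}
Here $l\tl g^{-i}=\chi^{-i}(l_{(1)})l_{(2)}\chi^{i}(l_{(3)})$.
\end{definition}

Condition \eqref{e1} identifies $H'$ with a graded twisting of $H$ in the sense of \cite{BNY}. It is an instance of the deformation of complements of \cite{AM}.

\begin{theorem}\label{th:stab}
The Hopf isomorphisms $\psi:E(H,\chi,\xi)\to E(H',\chi',\xi')$ with $\psi(T)=T$ are exactly the maps given by
$$\psi(g)=g,\qquad\psi(x)=tx,\qquad\psi(h)=g^iv(h)\quad(h\in H^{[i]}),$$
where $t$, the grading and $v$ are as in Definition \ref{de:equiv}. In particular,
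$$\Hh(T,H)=\Dd(H)/\!\approx_1.$$
\end{theorem}

\begin{proof}
The restriction of $\psi$ to $T$ is some $t\in\Aut(T)$. By \eqref{left}, using the generator $tx$ in place of $x$ in the target changes its datum to $(\chi',t\xi')$. We may therefore assume $t=1$ and apply Theorem \ref{th:abm}.

By Lemma \ref{le:cocentral}, the unitary coalgebra maps $r$ satisfying \eqref{i1} correspond to the decompositions $H=\bigoplus H^{[i]}$ into subcoalgebras with $1\in H^{[0]}$. By Lemma \ref{le:key}, condition \eqref{i2} says that $r$ is multiplicative, which means that the decomposition is a grading. Since $H^{[i]}\tl T\subseteq H^{[i]}$, condition \eqref{i4} becomes
\begin{equation}\label{conj}
h\tr a=g^i\bigl(v(h)\tr'a\bigr)g^{-i}\qquad(h\in H^{[i]}).
\end{equation}
This always holds for $a=g$, and for $a=x$ it is \eqref{e2}.

Conversely, assume \eqref{e2}. Then \eqref{right} gives \eqref{i5} for $a=g$ and $a=x$, because the factors $q^{\pm i}$ cancel on the subcoalgebra $H^{[i]}$. Hence \eqref{i5} holds for all $a$. Using \eqref{mp2} and \eqref{i5}, we extend \eqref{conj} from $g$ and $x$ to all words in them. So \eqref{i4} and \eqref{i5} together are equivalent to \eqref{e2}.

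Finally, given \eqref{i5}, condition \eqref{i3} reads $v(lh)=v(l\tl g^i)v(h)$ for $h\in H^{[i]}$. This is \eqref{e1}.
\end{proof}

To handle all other isomorphisms, we locate the copies of $T$ in a product. The computation of skew-primitive elements below appears in \cite{X1} for a particular pair.

\begin{lemma}\label{le:copies}
Let $E=T\bowtie H$. Then $P_{1,g}(E)=P_{1,g}(T)$. Every Hopf subalgebra $\wT\cong T$ of $E$ is either equal to $T$ or contained in $H$.
\end{lemma}

\begin{proof}
By \eqref{proj}, every group-like element of $E$ is a product $ab$ with $a\in G(T)$ and $b\in G(H)$. Let $y\in P_{1,ab}(E)$, and put $y'=\pi_T(y)$ and $y''=\pi_H(y)$. Then \eqref{proj} gives $y=y'\ot1+a\ot y''=1\ot y''+y'\ot b$, so
$$y'\ot(1-b)=(1-a)\ot y''.$$
If $b=1\neq a$, then $y''=0$ and $y\in T$. This proves the first assertion. If $a=1\neq b$, then $y'=0$ and $y\in H$. If $a\neq1\neq b$, then $y'=s(1-a)$ and $y''=s(1-b)$ for some $s\in k$, and so $y=s(1-ab)$.

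Apply this to the generators $\tilde g=ab\neq1$ and $y=\tilde x$ of $\wT$. The last case cannot occur, so $\wT\subseteq T$ or $\wT\subseteq H$. In the first case $\wT=T$, as the dimensions agree.
\end{proof}

\begin{proposition}\label{pr:exchange}
Let $(\chi,\xi)\in\Dd(H)$. Suppose that $H$ itself factorizes through a copy $\wT$ of $T$, with generators $\tilde g,\tilde x$, and a Hopf subalgebra $L$. Let $(\tilde\chi,\tilde\xi)\in\Dd(L)$ be the datum of this factorization, and put $\sigma=\chi(\tilde g)$ and $H^\sharp=E(L,\chi|_L,\xi|_L)$. Then there is a unique datum $(\chi^\sharp,\xi^\sharp)$ on $H^\sharp$ that extends $(\tilde\chi,\tilde\xi)$ and satisfies
$$\chi^\sharp(g)=\sigma^{-1},\quad\chi^\sharp(x)=\xi^\sharp(g)=0,\quad\xi^\sharp(x)=-\sigma^{-1}\xi(\tilde x).$$
Moreover, $E(H,\chi,\xi)\cong E(H^\sharp,\chi^\sharp,\xi^\sharp)$.
\end{proposition}

\begin{proof}
Both $L$ and $\wT$ are stable under $\tl$. Hence $TL=H^\sharp$ and $T\wT$ are Hopf subalgebras of $E=E(H,\chi,\xi)$. As $T\wT$ is finite dimensional, the multiplication $\wT\ot T\to T\wT$ is bijective. So is, therefore, $\wT\ot T\ot L\to E$. Thus $E$ factorizes through $\wT$ and $H^\sharp$.

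Let $(\chi^\sharp,\xi^\sharp)$ be the datum of this factorization. It extends $(\tilde\chi,\tilde\xi)$. Every character of $T$ kills $x$, because $q\neq1$. So \eqref{link} applies to both factorizations of $E$, and $\xi^\sharp(g)=0$. Comparing the two sets of relations between $g,x$ and $\tilde g,\tilde x$ gives the remaining values. Uniqueness holds because $T$ and $L$ generate $H^\sharp$.
\end{proof}

We call $(H^\sharp,\chi^\sharp,\xi^\sharp)$ an \emph{exchange} of $(H,\chi,\xi)$. Two triples are \emph{isomorphic} if a Hopf isomorphism carries one datum to the other.

\begin{theorem}\label{th:iso}
Let $H$ and $H'$ be arbitrary Hopf algebras, with data $(\chi,\xi)$ and $(\chi',\xi')$. Then $E(H,\chi,\xi)\cong E(H',\chi',\xi')$ as Hopf algebras if and only if at least one of the following holds:
\begin{enumerate}
\item $(H,\chi,\xi)\approx_t(H',\chi',\xi')$ for some $t\in\Aut(T)$;
\item $(H',\chi',\xi')$ is isomorphic to an exchange of $(H,\chi,\xi)$.
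\end{enumerate}
\end{theorem}

\begin{proof}
Each condition is sufficient, by Theorem \ref{th:stab} and Proposition \ref{pr:exchange}. Conversely, let $\Phi:E(H',\chi',\xi')\to E(H,\chi,\xi)$ be an isomorphism, and put $\wT=\Phi(T)$ and $\wH=\Phi(H')$. If $\wT=T$, then (1) holds by Theorem \ref{th:stab}.

Otherwise, Lemma \ref{le:copies}, applied to both factorizations, gives $\wT\subseteq H$ and $T\subseteq\wH$. Let $L=H\cap\wH$, a Hopf subalgebra. For $h\in H$ we have
$$\pi_{\wH}(h)=S\bigl(\pi_{\wT}(h_{(1)})\bigr)h_{(2)}\in\wT H=H,$$
so $\pi_{\wH}(H)\subseteq L$. By \eqref{proj}, $H=\wT L$. Symmetrically, $\wH=TL$. The factorization through $\wT$ and $\wH$ is therefore the one constructed in Proposition \ref{pr:exchange}, and (2) holds.
\end{proof}

The group $\Aut(H)\times\Aut(T)$ acts on $\Dd(H)$ by $(\chi,\xi)\mapsto(\chi\circ v,\,t\,\xi\circ v)$.

\begin{corollary}\label{co:fibres}
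If $H$ is finite dimensional, the natural surjections
\begin{align*}
\Dd(H)/\Aut(H)&\longrightarrow\Hh(T,H),\\
\Dd(H)/\bigl(\Aut(H)\times\Aut(T)\bigr)&\longrightarrow\{\text{isomorphism types of products }T\bowtie H\}
\end{align*}
have finite fibres.
\end{corollary}

\begin{proof}
Fix $E=T\bowtie H$. We claim that $E$ factorizes through only finitely many pairs $(\wT,\wH)$ of Hopf subalgebras with $\wT\cong T$. By Lemma \ref{le:copies}, such a $\wT$ is generated by $\tilde g$ and $P_{1,\tilde g}(E)$. Since $G(E)$ is finite, there are finitely many $\wT$. Given one pair $(\wT,\wH)$, apply Theorem \ref{th:stab} to the identity of $E$. It shows that any other complement of $\wT$ is $\bigoplus_i\tilde g^iC_i$, where $\wH=\bigoplus_iC_i$ is a decomposition into subcoalgebras. There are finitely many such decompositions, because $\wH^*$ has finitely many central idempotents. This proves the claim.

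Each pair with $\wH\cong H$ determines one orbit of $\Aut(H)\times\Aut(T)$ in $\Dd(H)$. If also $\wT=T$, it determines one orbit of $\Aut(H)$. Every element of the two fibres over $E$ arises in this way.
\end{proof}

\section{Examples and applications}\label{se:ex}

For the most familiar classes of Hopf algebras only the character survives.

\begin{corollary}\label{co:char}
Let $H$ be semisimple, commutative or cocommutative. Then the matched pairs $(T,H)$ correspond to the characters $\chi$ of $H$ such that $\chi^N$ is central and $\mu(\eps-\chi^m)=0$.

If $H=k[G]$ for an arbitrary group $G$, the products given by $\chi$ and $\chi'$ are isomorphic if and only if there are $v\in\Aut(G)$ and $r\in\Hom(G,\ZZ_N)$ such that $\chi(s)=q^{r(s)}\chi'(v(s))$ for all $s\in G$.
\end{corollary}

\begin{proof}
If $H$ is semisimple, the extension of one-dimensional modules defined by $\xi$ splits, so $\xi\in k(\eps-\chi)$. If $H$ is commutative, \eqref{der} gives $\xi(h)(\chi-\eps)(l)=\xi(l)(\chi-\eps)(h)$, so $\chi=\eps$ or $\xi\in k(\eps-\chi)$. If $H$ is cocommutative, $H^*$ is commutative. In every case $\chi\xi=\xi\chi$, and (D1) forces $\xi=0$. Theorem \ref{th:mp} gives the first assertion.

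For $H=k[G]$ the action $\tl$ is trivial, gradings are homomorphisms $G\to\ZZ_N$, and $H$ contains no copy of $T$. Now apply Theorem \ref{th:iso}.
\end{proof}

For $T=H_4$ and $G=C_n$, this is \cite[Proposition 4.3 and Theorem 4.7]{ABM}.

From now on $k$ is algebraically closed of characteristic zero. The first example shows that semisimplicity cannot be omitted from Theorem \ref{th:fin}.

\begin{example}\label{ex:line}
Let $H=T(2m,q^{-1},1)$, and call its generators $c$ and $y$. For $s\in k$, the assignment
$$c\mapsto\begin{pmatrix}1&0\\0&q\end{pmatrix},\qquad y\mapsto\begin{pmatrix}0&s\\0&0\end{pmatrix}$$
respects the relations of $H$. It defines a representation $\left(\begin{smallmatrix}\eps&\xi_s\\0&\chi\end{smallmatrix}\right)$, so $\xi_s$ satisfies \eqref{der}, and $\chi^m=\eps$. The functionals $\chi\xi_s\chi^{-1}$ and $q\xi_s$ both satisfy \eqref{der} and agree on $c$ and $y$, which gives (D1). Then $\xi_s^m$ is primitive in $H^*$, and it vanishes on $c$ and $y$, so $\xi_s^m=0$. Hence $(\chi,\xi_s)$ is a datum for every $N$ and $\mu$.

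The group $\Aut(H)$ is finite. By Corollary \ref{co:fibres}, $\Hh(T,H)$ is infinite. If $\mu\neq0$, then $\Aut(T)$ is finite as well, so there are infinitely many isomorphism types. For instance, $T=H=T(4,-1,1)$ gives infinitely many Hopf algebras of dimension $64$, with cross relations
$$cg=gc,\quad cx=-xc,\quad yg=-gy,\quad yx+xy=s(1-cg).$$
These are liftings of a quantum plane as in \cite{AS1,BDG}, and we do not claim that they are new Hopf algebras.
\end{example}

When $\mu=0$ the parameter $s$ can be rescaled, so a line of data no longer gives infinitely many types. Whether a plane of data exists is a question about Nichols algebras, for which we refer to \cite{AS2}.

We use the following theorem of Heckenberger \cite[Theorem 4]{He}. Consider a diagonal braiding $(q_{ij})$ in which each $q_{ii}\neq1$ is a root of unity. Suppose that $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for $i\neq j$, with $-{\rm ord}(q_{ii})<a_{ij}\le0$, and put $a_{ii}=2$. Then the Nichols algebra is finite dimensional if and only if $(a_{ij})$ is a Cartan matrix of finite type.

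Let $V$ be two-dimensional, with braiding $\xi\ot\xi'\mapsto q\,\xi'\ot\xi$. Here $a_{12}=a_{21}=2-m$, and therefore
\begin{equation}\label{nichols}
\dim\mathfrak B(V)<\infty\iff m\le3.
\end{equation}

\begin{example}\label{ex:plane}
Let $\mu=0$ and $m\in\{2,3\}$. Put $G=S_3\times\langle z\rangle$, where $z$ has order $m$. Let $V$ be the two-dimensional simple $S_3$-module, with $z$ acting by $q$. Placing $V$ in degree $z$ makes it a Yetter--Drinfel'd module over $k[G]$ with the braiding above. By \eqref{nichols}, $K=\mathfrak B(V)\#k[G]$ is finite dimensional. In $K$ we have
$$P_{1,z}(K)=V\oplus k(1-z),\qquad z\xi=q\xi z,\qquad\xi^m=0\quad(\xi\in V).$$
The last equality holds because $\xi^m$ is a primitive element of degree $m\geq2$ in $\mathfrak B(V)$. Let $H=(K^{\rm cop})^*$. Then $(z,\xi)\in\Dd(H)$ for every $\xi\in V$.

The group $\Aut(H)$ acts on data through $\Aut(K)$. The automorphisms of $K$ that fix $G$ pointwise form a subgroup of finite index. They preserve $V$, the $q$-eigenspace of conjugation by $z$ on $P_{1,z}(K)$, and they commute with the action of $G$ on it. By Schur's lemma they act on $V$ by scalars. Hence an orbit of $\Aut(H)\times\Aut(T)$ meets only finitely many of the punctured lines in $\{z\}\times V$, and there are infinitely many orbits. By Corollary \ref{co:fibres}, there are infinitely many isomorphism types of products $T\bowtie H$. For $T=H_4$ we have $\dim H=48$.
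\end{example}

\begin{theorem}\label{th:kap}
Let $k$ be algebraically closed of characteristic zero, and let $T=T(N,q,\mu)$, where $q$ has order $m$. The following are equivalent:
\begin{enumerate}
\item for every finite dimensional Hopf algebra $H$, there are only finitely many isomorphism types of bicrossed products $T\bowtie H$;
\item $\mu=0$ and $m\geq4$.
\end{enumerate}
When they hold, the number of types is at most $2\,|G(H^*)|$.
\end{theorem}

\begin{proof}
If (2) fails, then (1) fails by Example \ref{ex:line} or Example \ref{ex:plane}.

Assume (2), and fix $\chi\in G(H^*)$. Let $V_\chi$ be the vector space of all $\xi$ satisfying \eqref{der} and (D1). We show that $\dim V_\chi\le1$. Suppose that $V\subseteq V_\chi$ is two-dimensional. Then $\chi$ and $V$ generate a finite dimensional pointed Hopf subalgebra $K$ of $(H^*)^{\rm cop}$, with coradical $K_0=k[\langle\chi\rangle]$ and $V\subseteq P_{1,\chi}(K)$. Since $\chi$ commutes with $K_0$ and $q\neq1$, we have $V\cap K_0=0$. Thus $V$ embeds in the infinitesimal braiding of $K$, and its braiding is $\xi\ot\xi'\mapsto q\,\xi'\ot\xi$. It follows that $\mathfrak B(V)$ is a subquotient of ${\rm gr}\,K$ \cite{AS2}, and so it is finite dimensional. This contradicts \eqref{nichols}.

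As $\mu=0$, the group $\Aut(T)=k^*$ has at most two orbits on $V_\chi$. By Theorems \ref{th:mp} and \ref{th:stab}, each character $\chi$ contributes at most two isomorphism types.
\end{proof}

\section{Conclusions and open problems}

Over an algebraically closed field of characteristic zero, $\Hh(A,H)$ is finite for all finite dimensional $H$ when $A$ is semisimple. By Example \ref{ex:line}, no Hopf algebra $T(N,q,\mu)$ has this property. We have not been able to decide whether the property characterizes semisimplicity.

\textbf{Question 1:} \emph{Given a finite dimensional non-semisimple Hopf algebra $A$, is there always a finite dimensional $H$ for which $\Hh(A,H)$ is infinite?}

The proof of Lemma \ref{le:orbits} needs characteristic zero, and the examples of \cite{X2} show that in characteristic $p$ one cosemisimple factor is not enough for finiteness.

\textbf{Question 2:} \emph{Does Theorem \ref{th:fin} hold in positive characteristic when $A$ is both semisimple and cosemisimple?}

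Finally, the proof of Lemma \ref{le:key} uses the fact that $T$ has essentially one skew-primitive generator. With several generators, $H$ may permute or mix them.

\textbf{Question 3:} \emph{What is the analogue of Theorem \ref{th:mp} for the small quantum groups $u_q(\mathfrak g)$ and their Borel subalgebras?}

\end{document}
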